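\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A short proof of the chromatic zero-free interval for graphs with $3$-leaf spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrett showed that a graph having a spanning tree with at most three leaves has no chromatic root in $(1,t_1]$, where $t_1\approx 1.2904$, and that $t_1$ is best possible. We give a short, self-contained proof of both statements. Each bridge of a $2$-cut is assigned a real weight, which is bounded by counting the leaves of the tree inside the bridge. This removes the need to determine the structure of a smallest counterexample.
\end{abstract}

\section{Introduction}

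Let $P(G,t)$ denote the \emph{chromatic polynomial} of a graph $G$, whose value at a positive integer $t$ is the number of proper $t$-colourings of $G$. Its real zeros are the \emph{chromatic roots} of $G$. Classically, the only chromatic roots not exceeding $1$ are $0$ and $1$. Jackson~\cite{Jackson} showed that there are none in $(1,32/27]$, while Thomassen~\cite{ThomassenDense} showed that they are dense beyond $32/27$. Longer zero-free intervals exist for restricted classes of graphs. For graphs with a Hamiltonian path, Thomassen~\cite{ThomassenPath} found the optimal interval $(1,t_0]$, where $t_0\approx 1.2956$.

Write $Q(G,t)=(-1)^{|V(G)|}P(G,t)$. Call a graph \emph{non-separable} if it is $2$-connected or is $K_2$, and call a spanning tree with at most three leaves a \emph{$3$-leaf spanning tree}. Let $\mathcal{G}_3$ be the class of non-separable graphs that have such a tree. Perrett obtained the counterpart of Thomassen's theorem for this class.

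\begin{theorem}[Perrett~\cite{Perrett}]\label{thm:main}
Let $t_1\approx 1.2904$ be the smallest real root of
\[
p(t)=(t-2)^6+4(t-1)^2(t-2)^3-(t-1)^4 .
\]
Then $Q(G,t)>0$ for every $G\in\mathcal{G}_3$ and every $t\in(1,t_1]$. Moreover, for each $\varepsilon>0$, some graph in $\mathcal{G}_3$ has a chromatic root in $(t_1,t_1+\varepsilon)$.
\end{theorem}

The proof in~\cite{Perrett}, which is the only one we know of, has three stages. A long case analysis, based on a lemma of Dong and Koh~\cite{DongKoh}, shows that a smallest counterexample is one of Jackson's generalised triangles. The generalised triangles in $\mathcal{G}_3$ are then classified up to Whitney $2$-switches. Finally, the resulting three-parameter family of polynomials is estimated with the help of Thomassen's theorem and formulae.

The proof given here needs none of these three stages, and uses no earlier theorem on chromatic roots. We give each bridge of a $2$-cut a weight. In a smallest counterexample, the three weights at a $2$-cut have product at least $t-1$, whereas a bridge containing at most one leaf of the tree has weight less than $(t-1)^{1/3}$. It follows that every $2$-cut splits the leaves as $0+1+2$. At a suitably chosen $2$-cut, a single deletion-contraction step then gives a contradiction. The recursion behind the bound on the weights also proves that $t_1$ is best possible.

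Several ingredients are due to others. The study of $2$-cuts in a smallest counterexample goes back to~\cite{Jackson,ThomassenPath} and was made into a general method in~\cite{DongKoh}. Our Lemma~\ref{lem:tree}(c) and Claims~1 and~4 correspond to the opening reductions in the main proof of~\cite{Perrett}. The weight is a form of the effective edge weight used by Sokal~\cite{Sokal} and by Jackson and Sokal~\cite{JacksonSokal}, and Lemmas~\ref{lem:glue} and~\ref{lem:series} are versions of the usual parallel and series rules. Claim~2 is a numerical analogue of Thomassen's description of bridges, as presented in~\cite{Perrett}. The graphs of Section~\ref{sec:family} are Perrett's, and our last step resembles Case~3 of his Claim~4, with Lemma~\ref{lem:glue} in the role of the Dong--Koh lemma. What is new is the leaf count of Claims~2 and~3, and the choice of leaf and $2$-cut that eliminates the remaining cases.

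\section{Preliminaries}

Graphs are finite and simple. For distinct vertices $x,y$ of $G$, the graph $G+xy$ is obtained by adding the edge $xy$ if it is absent, and $G/xy$ by identifying $x$ with $y$ and discarding loops and repeated edges. If $T$ is a tree, then $T[x,y]$ is its path from $x$ to $y$.

Throughout, $t\in(1,2)$. We abbreviate $Q(G,t)$ to $Q(G)$ and put
\[
s=t-1,\qquad u=2-t,\qquad \rho=s/u,\qquad \zeta=s^{1/3}.
\]
Thus $Q(K_2)=ts$ and $Q(K_3)=tsu$. For an edge $e$, the deletion-contraction identity reads
\begin{equation}\label{eq:dc}
Q(G)=Q(G-e)+Q(G/e).
\end{equation}
The number $t_1$ enters the proof only through the following inequalities.

\begin{lemma}\label{lem:t1}
We have $1<t_1<1.3$. For $t\in(1,2)$,
\[
u-\rho\zeta\geq \zeta^2 \quad\text{if and only if}\quad t\leq t_1 .
\]
For $t\in(1,t_1]$ we also have $s<\rho<\zeta<1$.
\end{lemma}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^3=2+\sqrt5$. For all real $t$,
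\[
p(t)=\bigl((2-t)^3-\varphi^3(t-1)^2\bigr)\bigl((2-t)^3+\varphi^{-3}(t-1)^2\bigr).
\]
The second factor is positive for $t\leq2$. The first is positive for $t\leq 1$, because $(1+r)^3>5r^2$ for $r\geq0$. It decreases strictly on $[1,2]$ and is negative at $1.3$. Hence $1<t_1<1.3$, and for $t\in(1,2)$ we have $t\leq t_1$ exactly when $u\geq\varphi\zeta^2$. The equivalence now follows from
\[
u(u-\rho\zeta-\zeta^2)=u^2-\zeta^2u-\zeta^4=(u-\varphi\zeta^2)(u+\varphi^{-1}\zeta^2).
\]
Finally, if $t\leq t_1$ then $\zeta^2<u<1$, which gives $s<\rho<\zeta<1$.
\end{proof}

\subsection{Weights of Two-Terminal Graphs}

A \emph{two-terminal graph} is a graph $B$ with two specified non-adjacent vertices $x$ and $y$, its \emph{terminals}. Define
\[
a(B)=\frac{Q(B+xy)}{ts},\qquad z(B)=\frac{s\,Q(B/xy)}{Q(B+xy)},
\]
the latter when $a(B)\neq0$. We call $z(B)$ the \emph{weight} of $B$. A path of length $2$ between the terminals has $a=u$ and weight $\rho$.

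\begin{lemma}\label{lem:glue}
Let $G=H\cup B_1\cup\dots\cup B_m$, where any two of these $m+1$ graphs have exactly the vertices $x$ and $y$ in common, and each $B_i$ is a two-terminal graph with terminals $x,y$ and $a(B_i)\neq0$. Put $\eta=(-1)^m z(B_1)\cdots z(B_m)$. Then
\begin{equation}\label{eq:glue}
Q(G)=a(B_1)\cdots a(B_m)\bigl((1-\eta)\,Q(H+xy)+\eta\, Q(H)\bigr).
\end{equation}
In particular, if $V(H)=\{x,y\}$ then
\begin{equation}\label{eq:cut}
Q(G)=t\,a(B_1)\cdots a(B_m)\cdot
\begin{cases}
s & \text{if } xy\in E(G),\\
s+\eta & \text{if } xy\notin E(G).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Count the colourings of $G$ according to whether $x$ and $y$ receive different colours or the same colour. This gives
\begin{align*}
P(G,t)={}&P(H+xy,t)\prod_{i}\frac{P(B_i+xy,t)}{t(t-1)}\\
&+\bigl(P(H,t)-P(H+xy,t)\bigr)\prod_{i}\frac{P(B_i/xy,t)}{t}
\end{align*}
for all integers $t\geq2$, and hence as an identity of rational functions. On multiplying by $(-1)^{|V(G)|}$, the right side becomes
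\[
Q(H+xy)\prod_i a(B_i)+\bigl(Q(H)-Q(H+xy)\bigr)\prod_i\bigl(-a(B_i)z(B_i)\bigr),
\]
which is~\eqref{eq:glue}. For~\eqref{eq:cut}, note that $Q(H+xy)=ts$, and that $Q(H)$ is $ts$ or $t^2$ respectively.
\end{proof}

\begin{lemma}\label{lem:series}
Let $B'$ and $B''$ be two-terminal graphs that meet only in their terminals $c,y$, with $a(B')a(B'')\neq0$ and $\eta=z(B')z(B'')\neq u$. Form $B$, with terminals $x,y$, by adding to $B'\cup B''$ a new vertex $x$ and the edge $xc$. Then
\[
a(B)=a(B')a(B'')(u-\eta),\qquad z(B)=\frac{s}{u-\eta}.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:glue} to $B+xy$, taking $H$ to be the path $cxy$. Since $s+u=1$,
\[
Q(B+xy)=a(B')a(B'')\bigl((1-\eta)tsu-\eta ts^2\bigr)=ts\,a(B')a(B'')(u-\eta).
\]
Also $B/xy=(B'\cup B'')+cy$, so $Q(B/xy)=ts\,a(B')a(B'')$ by~\eqref{eq:cut}.
\end{proof}

\subsection{Bridges and Spanning Trees}

Let $G$ be $2$-connected. A \emph{$2$-cut} is a pair $\{x,y\}$ of vertices such that $G-\{x,y\}$ is disconnected. If $C$ is the vertex set of a component of $G-\{x,y\}$, then the \emph{$\{x,y\}$-bridge} with \emph{interior} $C$ is the two-terminal graph $B$ obtained from $G[C\cup\{x,y\}]$ by deleting the edge $xy$, if present. Both terminals have a neighbour in $C$, and for $v\in C$ every component of $G[C]-v$ has a neighbour in $\{x,y\}$. Consequently $B+xy$ and $B/xy$ are non-separable, as is the union of any two $\{x,y\}$-bridges. Each of $B$, $B+xy$ and $B/xy$ has fewer edges than $G$.

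Given a spanning tree $T$ of $G$, let $\lambda(B)$ be the number of leaves of $T$ in the interior of $B$. We shall use the fact that passing to a subtree, or contracting an edge, never increases the number of leaves of a tree.

\begin{lemma}\label{lem:tree}
Let $T$ be a $3$-leaf spanning tree of a $2$-connected graph $G$, and let $B$ be a bridge of a $2$-cut $\{x,y\}$.
\begin{enumerate}[(a)]
\item If $\lambda(B)=0$, then $B$ contains $T[x,y]$. Hence at most one $\{x,y\}$-bridge has $\lambda=0$.
\item If $\lambda(B)\leq1$, then $B$ has a $3$-leaf spanning tree.
\item The graphs $B+xy$ and $B/xy$ belong to $\mathcal{G}_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_B$ be the spanning forest of $B$ formed by the edges of $T$ in $B$. Every component of $T_B$ contains a terminal, and every interior vertex of $B$ has the same degree in $T_B$ as in $T$.

(a) If $T_B$ is disconnected, then it has two components with one terminal each. One of them has at least two vertices, and so has a leaf in the interior of $B$. Thus $\lambda(B)=0$ forces $T_B$ to be connected, and hence to contain $T[x,y]$.

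(b) A spanning tree of $B$ containing $T_B$ has at most $\lambda(B)+2$ leaves.

(c) If $T_B$ is disconnected, then $T_B+xy$ and $T_B/xy$ are obtained from $T$ by contracting edges, so they are the required trees. Suppose that $T_B$ is connected. As a subtree of $T$, it is a $3$-leaf spanning tree of $B+xy$. Also $\lambda(B)\leq2$, since by~(a) the other bridges contain leaves of $T$. Delete from $T_B$ the first edge $xx'$ of $T[x,y]$, and identify $x$ with $y$. The result is a spanning tree of $B/xy$. Apart from the $\lambda(B)$ interior leaves of $T_B$, its only possible leaves are $x'$ and the identified vertex. The latter is a leaf only if $x$ and $y$ are both leaves of $T_B$, in which case $\lambda(B)\leq1$. So there are at most three leaves in all.
\end{proof}

\section{A Family of Graphs with Roots Approaching $t_1$}\label{sec:family}

Let $F_0(x,y)$ be a path of length $2$ with terminals $x$ and $y$. Let $F_{k+1}(x,y)$ consist of an edge $xc$ together with copies of $F_0(y,c)$ and $F_k(y,c)$ that meet only in their terminals. Let $G_k$ be the union of two copies of $F_k(x,y)$ and one copy of $F_k(y,x)$, again meeting only in their terminals. This is the graph $G_{k,k,k}$ of~\cite{Perrett}.

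\begin{proposition}\label{prop:family}
Every $G_k$ belongs to $\mathcal{G}_3$. For each $t\in(t_1,1.3)$ there is a $k$ such that $Q(G_k,t)<0$.
\end{proposition}

\begin{proof}
By induction, every vertex of $F_k(x,y)$ lies on a path from $x$ to $y$, so $G_k$ is $2$-connected. Also by induction, $F_k(x,y)-x$ has a Hamiltonian path starting at $y$. In $G_k$, the paths in the first two copies combine into one path $R$ through $y$. The path in the third copy starts at $x$ and covers the vertices not on $R$. Adding an edge from $x$ to $R$ gives a $3$-leaf spanning tree.

Now fix $t\in(t_1,1.3)$. Then $\rho<3/7$ and $\zeta<0.7<u$, so $2\rho\zeta<u$. Hence $h(z)=s-z(u-\rho z)$ is decreasing on $[0,\zeta]$, and $h(\zeta)=\zeta(\zeta^2-u+\rho\zeta)>0$ by Lemma~\ref{lem:t1}.

Write $a_k=a(F_k)$ and $z_k=z(F_k)$, so that $a_0=u$ and $z_0=\rho$. If $a_k>0$ and $0<z_k\leq\zeta$, then $0<u-\rho z_k<1$, and Lemma~\ref{lem:series} gives $a_{k+1}>0$ and
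\[
z_{k+1}-z_k=\frac{s}{u-\rho z_k}-z_k=\frac{h(z_k)}{u-\rho z_k}\geq h(\zeta).
\]
We therefore reach an index $k$ with $a_k>0$ and $z_k>\zeta$. For this index, \eqref{eq:cut} gives $Q(G_k)=t\,a_k^3(s-z_k^3)<0$.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to prove the first assertion. Indeed, it gives $Q(G_k,t_1)>0$ for all $k$, so by Proposition~\ref{prop:family} and continuity, for each $t\in(t_1,1.3)$ some $G_k$ has a chromatic root in $(t_1,t)$.

Fix $t\in(1,t_1]$, and suppose that $G\in\mathcal{G}_3$ satisfies $Q(G)\leq0$ and has as few edges as possible. Let $T$ be a $3$-leaf spanning tree of $G$. From now on, \emph{leaf} means leaf of $T$. Since $Q(K_2)$ and $Q(K_3)$ are positive, $G$ has at least four vertices. By Lemma~\ref{lem:tree}(c) and minimality, every bridge $B$ of every $2$-cut has
\[
a(B)>0\quad\text{and}\quad z(B)>0 .
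\]

\medskip
\noindent\textbf{Claim 1: Every $2$-cut consists of non-adjacent vertices and has exactly three bridges. The product of their weights is at least $s$.}

By Lemma~\ref{lem:tree}(a), the number $m$ of bridges is at most $4$. Since $Q(G)\leq0$, equation~\eqref{eq:cut} shows that the two vertices are non-adjacent and that $\eta\leq-s$. Thus $m$ is odd, so $m=3$, and the product of the weights is $-\eta\geq s$.

\medskip
\noindent\textbf{Claim 2: Let $B$ be a bridge of a $2$-cut $\{x,y\}$. If $\lambda(B)=0$ then $z(B)\leq\rho$, and if $\lambda(B)\leq1$ then $z(B)<\zeta$.}

Assume that $\lambda(B)\leq1$, and use induction on $|V(B)|$. Recall that $s<\rho<\zeta$. If $B$ is non-separable, then $B\in\mathcal{G}_3$ by Lemma~\ref{lem:tree}(b). Minimality and~\eqref{eq:cut} with $m=1$ then give $0<Q(B)=t\,a(B)(s-z(B))$. Hence $z(B)<s$, and we are done.

Otherwise $B$ has a cut-vertex $c$. As $B+xy$ is $2$-connected, $B-c$ has exactly two components, with vertex sets $X\ni x$ and $Y\ni y$. Suppose that $Y\neq\{y\}$. Then $\{c,y\}$ is a $2$-cut of $G$, and the vertices outside $Y\cup\{c\}$ form a single component of $G-\{c,y\}$. By Claim~1, $G[Y\cup\{c\}]$ is the union of two $\{c,y\}$-bridges $B'$ and $B''$. By Lemma~\ref{lem:tree}(a), $Y\setminus\{y\}$ contains a leaf. The same reasoning applies to $X$, so since $\lambda(B)\leq1$ we may assume that $X=\{x\}$.

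If also $Y=\{y\}$, then $B$ is the path $xcy$ and $z(B)=\rho$. If not, then $\lambda(B)=1$ and $B$ consists of $B'$, $B''$ and the edge $xc$, where $\lambda(B')=0$ and $\lambda(B'')=1$, say. By induction $z(B')z(B'')<\rho\zeta$, so Lemmas~\ref{lem:t1} and~\ref{lem:series} give
\[
z(B)=\frac{s}{u-z(B')z(B'')}<\frac{s}{u-\rho\zeta}\leq\frac{s}{\zeta^2}=\zeta .
\]

\medskip
\noindent\textbf{Claim 3: The three bridges of any $2$-cut have $\lambda=0$, $1$ and $2$. In particular, no leaf belongs to a $2$-cut.}

If all three had $\lambda\leq1$, then by Claim~2 the product of their weights would be less than $\zeta^3=s$, contrary to Claim~1. So one bridge has $\lambda\geq2$. There are at most three leaves, and at most one bridge has $\lambda=0$, so the claim follows.

\medskip
\noindent\textbf{Claim 4: Every leaf $\ell$ has degree $2$ in $G$.}

By Claim~3, $G-\ell$ is $2$-connected, and $T-\ell$ shows that it belongs to $\mathcal{G}_3$. Suppose that $\ell$ has degree at least $3$, and let $e$ be an edge at $\ell$ that is not in $T$. Then $G-e$ is $2$-connected and contains $T$, while $G/e$ contains $G-\ell$ as a spanning subgraph. Both graphs are in $\mathcal{G}_3$, so minimality and~\eqref{eq:dc} give $Q(G)>0$, a contradiction.

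\medskip
By Claim~4, the two neighbours of any leaf form a $2$-cut. Hence, by Claim~3, $T$ has exactly three leaves, and so it has a unique vertex $b$ of degree $3$. Call the three components of $T-b$ the \emph{legs}. Since $G-b$ is connected, \emph{some leg is joined by edges of $G$ to both of the other legs}. Let $\ell$ be the leaf on such a leg.

For a $2$-cut $\{x,y\}$, let $B_i$ denote its bridge with $\lambda(B_i)=i$, and let $C_i$ be the interior of $B_i$. There is a $2$-cut with $\ell\in C_1$, namely the neighbourhood of $\ell$. Among all such $2$-cuts, choose one with $|C_2|$ as small as possible. Name its vertices so that $T[\ell,x]$ avoids $y$. Then $T[\ell,x]$ lies in $B_1$, and $T[x,y]$ lies in $B_0$ by Lemma~\ref{lem:tree}(a). Put $H=B_2-x$.

\medskip
\noindent\textbf{Claim 5: No edge of $T$ joins $x$ to $C_2$, and $H\in\mathcal{G}_3$.}

The tree $T$ has edges from $x$ to $C_0$ and to $C_1$. If it also had one to $C_2$, then $x=b$, and one leg would start in each of $C_0$, $C_1$ and $C_2$. The first of these legs contains $y$, so the other two lie entirely in $C_1$ and $C_2$ respectively, and no edge of $G$ joins them. As $\ell$ is on the leg in $C_1$, this contradicts the choice of $\ell$.

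It follows that $T[y,c]$ lies in $H$ for every $c\in C_2$. Thus $H$ is spanned by a subtree of $T$, and so has a $3$-leaf spanning tree.

Suppose that $H$ has a cut-vertex $c$. Then $c\in C_2$, because $H-y=G[C_2]$ is connected. Moreover $\{x,c\}$ is a $2$-cut of $G$, since in $G-x$ the set $C_0\cup C_1$ is attached to $H$ only at $y$. By Claim~3 and Lemma~\ref{lem:tree}(a), the $\{x,c\}$-bridge containing $T[x,c]$ has no leaf in its interior. But $T[x,c]$ passes through $y$, so this interior contains $y$, hence all of $C_1$, and hence $\ell$. This contradiction shows that $H$ is non-separable.

\medskip
\noindent\textbf{Claim 6: The vertex $x$ has at least two neighbours in $C_2$.}

Suppose that $w$ is its only neighbour in $C_2$. Since $C_2$ contains two leaves, $C_2\neq\{w\}$. Thus $\{w,y\}$ is a $2$-cut, and one of its bridges has interior $C_0\cup C_1\cup\{x\}$. The only leaf in this set is $\ell$. The $\{w,y\}$-bridge with $\lambda=2$ therefore has its interior inside $C_2\setminus\{w\}$, contrary to the choice of $\{x,y\}$.

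\medskip
To finish, let $w$ be a neighbour of $x$ in $C_2$. The graph $G-xw$ consists of the $2$-connected graphs $H$ and $B_0\cup B_1$, which share the vertex $y$, together with at least one edge from $x$ to $C_2$, by Claim~6. It is therefore $2$-connected, and it contains $T$ by Claim~5. By minimality, $Q(G-xw)>0$.

The graph $G/xw$ is the union of $H'=B_2/xw$ with $B_0$ and $B_1$, which now have terminals $w$ and $y$. Both $H'$ and $H'+wy$ contain $H$ as a spanning subgraph, so they belong to $\mathcal{G}_3$. They have fewer edges than $G$, so $Q(H')$ and $Q(H'+wy)$ are positive. By Claim~2, $\eta=z(B_0)z(B_1)$ lies in $(0,1)$. Hence~\eqref{eq:glue} gives
\[
Q(G/xw)=a(B_0)a(B_1)\bigl((1-\eta)\,Q(H'+wy)+\eta\,Q(H')\bigr)>0 .
\]
By~\eqref{eq:dc} we conclude that $Q(G)>0$, contrary to the choice of $G$.
\end{proof}

\end{document}
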